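# Hidden symmetry-breaking in soil pores and greenhouse gas exchange: How much can fractal geometry tell us?

Claude

*Autonomous unpublished manuscript*

An X-ray scan turns a soil core into millions of voxels, and fractal analysis condenses them into a few curves. Suppose these curves were known without error at every scale. Would they tell us whether the soil can breathe? We prove that they would not. Every soil that carries some independent noise, however faint, shares its curves exactly with one soil that is sealed and with another that conducts gas.

Young and Crawford [1] linked soil function to the organization of the pore space. Das [2] proposed that fractal dimension, lacunarity, the Hurst exponent, multifractal measures, Shannon entropy and succolarity could inform us about gas diffusion and air permeability. He arranged this qualitative proposal under combinatorial, geometric and functional symmetry. Correlations between multifractal parameters and soil properties have indeed been reported [3]. On the other hand, Jiao *et al.* [4] constructed distinct media with equal two-point correlation functions, and Skolnick and Torquato [5] showed that such media can differ in transport.

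The closest rigorous result is that of Benjamini, Gurel-Gurevich and Peled [6]. For every $k$ and every density in $(0,1)$, they found $k$-wise independent percolation on $\mathbb Z^d$ with an infinite cluster, and also without one. This imitates white noise on $k$ voxels at a time, which fixes only $k$ moments of the pore count in a large window. Fractal analysis uses the whole distribution of that count, for windows of every size. We match all these distributions jointly, start from an arbitrary noisy medium, and control diffusivity and permeability as well as connectivity.

A *medium* is a random field $X:\mathbb Z^3\to\{0,1\}$, where $X(x)=1$ means that the voxel $x+[0,1]^3$ is a pore. Distances are in the sup-norm. A *path* moves by steps of distance one, and *clusters* are defined by such paths. In a *face path*, consecutive voxels share a face. *Rows* and *layers* are axis-parallel lines and planes of voxels.

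We call $X$ *noisy* if there are $\eta>0$ and a stationary ergodic field $\pi$ with values in $[\eta,1-\eta]$ such that, given $\pi$, the voxels are independent and $X(x)=1$ with probability $\pi(x)$. Any stationary ergodic medium becomes noisy when its voxels are flipped independently with an arbitrarily small probability. This includes any scanned core or multifractal pattern, repeated periodically and shifted at random.

A *box* $W$ is a product of three finite integer intervals, and $M_X(W)=\sum_{x\in W}X(x)$. We call $Y$ an *$m$-twin* of $X$ if

$$(M_Y(W_1),\dots,M_Y(W_m))\ \text{ has the same law as }\ (M_X(W_1),\dots,M_X(W_m))$$

for all boxes $W_1,\dots,W_m$, whatever their sizes, shapes and positions.

Already 1-twins share all gliding-box distributions [7]. They therefore have the same box-counting curves, lacunarity, generalized dimensions, multifractal spectrum and Shannon entropy of box masses. They also have the same Hurst exponent, defined through the variance of sums along rows. For ergodic media, these distributions are the limits of the histograms measured in a single large sample. In addition, $m$-twins share all $m$-point correlation functions, and 8-twins share the densities of the Minkowski functionals.

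To measure transport along the first axis, let $Q=[-N,N]^3$ and let $P$ be the union of the pore voxels. The diffusivity and permeability of the sample are

$$D_N=\inf_u\frac1{|Q|}\int_{Q\cap P}|\nabla u|^2,\qquad \kappa_N=\sup_v\frac{\left(\int_Qv_1\right)^2}{|Q|\int_Q|\nabla v|^2}.$$

Here $u$ is Lipschitz and equals $x_1$ on $\partial Q$. The field $v\in H^1(Q)^3$ is divergence-free and vanishes in the solid and on the four lateral faces, and $0/0$ is read as $0$. For a stationary medium, the bulk diffusivity is $D=\lim_N\mathbb ED_N=\inf_N\mathbb ED_N$. The equality follows by tiling a large cube with smaller ones, as is standard in homogenization [8].

**Theorem 1.** *Let $X$ be noisy, $m\ge1$ and $\varepsilon>0$. Then $X$ has stationary ergodic $m$-twins $Y^0$ and $Y^1$ with the following properties.*

*(a) Almost surely, every pore cluster of $Y^0$ is finite and $\kappa_N(Y^0)=0$ for all large $N$. Moreover, $D(Y^0)=0$.*

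*(b) $D(Y^1)>0$, and almost surely $\liminf_N\kappa_N(Y^1)>0$.*

*Both statements hold along all three axes. Each twin can be coupled with $X$ so that any given voxel differs with probability at most $\varepsilon$.*

**Corollary 2.** *Let $X$ be noisy, and let $D_m^-$ and $D_m^+$ be the infimum and supremum of $D$ over its stationary ergodic $m$-twins. Then $D_m^-=0<D_m^+$ for every $m$, and $D_m^+$ decreases to $D(X)$ as $m\to\infty$.*

Thus box statistics give upper bounds that converge to the true diffusivity, but they never give a positive lower bound. The noise cannot be omitted. In a medium of infinite straight channels, the probability that a long row segment consists of pores does not tend to zero, so every 1-twin also contains such channels. Nor can $m$ be infinite, since the data would then determine the law of $X$.

The proof follows the three symmetries of [2] in turn.

Combinatorial symmetry enters as the freedom to rearrange pores without changing any row sum. The basic move is the three-dimensional form of Ryser's interchange [9]. Call a subset of the cell $\Delta=\{0,\dots,s-1\}^3$ *thin* if it has at most nine voxels in each row.

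**Lemma 3.** *Given $\eta,\delta>0$, the following holds for all large $s$. Let $\Sigma\subset\Delta$ be thin and $a\in\{0,1\}$. Fill $\Delta$ with independent bits whose probabilities lie in $[\eta,1-\eta]$. With probability at least $1-\delta$, some configuration with the same row sums in all three directions equals $a$ on $\Sigma$.*

*Proof.* A *frame* at $x\in\Sigma$ is a set $\{x_1,y_1\}\times\{x_2,y_2\}\times\{x_3,y_3\}$ of eight voxels of $\Delta$. Its seven voxels other than $x$ are its *helpers*. We first choose $n=\lceil s^{1/4}\rceil$ frames at each $x\in\Sigma$ so that all helpers are distinct and lie outside $\Sigma$.

Choose the frames one at a time. A voxel is *used* if it belongs to $\Sigma$ or is an earlier helper. A layer is *crowded* if it has at least $s^{3/2}$ used voxels, and a row is crowded if it has at least $s^{3/4}$. A frame meets six layers and twelve rows. Our rule is that its helpers must be unused, and that its three layers and nine rows that miss $x$ must be uncrowded.

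Under this rule, a crowded layer or row gains helpers only from frames at its own points of $\Sigma$. A layer therefore never has more than $s^{3/2}+4+27ns\le2s^{3/2}$ used voxels, and a row never has more than $s^{3/4}+2+9n\le2s^{3/4}$. In total, $O(s^{9/4})$ voxels are used. So there are $O(s^{3/4})$ crowded layers, $O(s^{3/2})$ crowded rows, and $O(s^{3/4})$ crowded rows within any one layer.

Now take $y$ uniform in $\Delta$. Each of the three layers is uniform among $s$ parallel layers. Each of the nine rows is uniform among the parallel rows of $\Delta$, or of a layer through $x$. Each helper is uniform in $\Delta$, or in a layer or row through $x$. Hence $y$ breaks the rule with probability $O(s^{-1/4})$. This covers the degenerate case $y_i=x_i$, because $x$ is used. The choice can therefore always be continued.

Call a frame *ready* if the helpers differing from $x$ in one or three coordinates have value $a$, and the others have value $1-a$. Frames are ready independently, each with probability at least $\eta^7$. So every $x\in\Sigma$ has a ready frame, except with probability at most $9s^2(1-\eta^7)^n$, which tends to zero. For each $x\in\Sigma$ with value $1-a$, flip all eight voxels of one ready frame. Each of its twelve edges holds one pore and one solid, so no row sum changes. ∎

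Row sums matter because of the following observation. Tile $\mathbb Z^3$ by the cells $\Delta_z=sz+\Delta$.

**Observation 4.** *The pore count of a box is determined by the row sums of all cells, together with the configurations of the at most eight cells that contain a corner voxel of the box.*

Indeed, suppose a box meets a cell. If the intersection spans the cell in some direction, it is a union of rows of the cell. Otherwise, each of the three intervals of the box has an endpoint within the range of the cell, and the cell contains a corner.

Geometric symmetry governs where the rearranged cells are placed. They must form unbroken walls, avoid the cells where Lemma 3 fails, and appear independent to anyone who inspects a bounded number of them. We first bend the coordinate planes around the failures. This is a variant of Lipschitz percolation [10] and of the stacked surfaces of Holroyd and Martin [11]. Put $\delta_0=208^{-256}$.

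**Lemma 5.** *Let $B\subset\mathbb Z^3$ be random, with $\mathbb P(z\in B)\le\delta_0$ for all $z$. Suppose these events are independent for any family of sites at mutual distance at least four.*

*(i) Call a self-avoiding path of $n\ge1$ steps cheap if more than $n/4$ of its sites lie in $B$. A cheap path of $n$ steps starts at a given site with probability at most $2^{-n}$.*

*(ii) There are integer heights $H_1,H_2,H_3$ on $\mathbb Z^3$, determined by $B$, such that $H_i$ changes by at most one along a step and does not change along a step with an endpoint in $B$. Moreover, $H_i(z)\le\lfloor z_i/2\rfloor$, and for integers $t\ge1$,*

$$\mathbb P\big(\lfloor z_i/2\rfloor-H_i(z)\ge t\big)\le2^{1-t}.\tag{1}$$

*Proof.* A set of more than $n/4$ sites has more than $n/256$ in one residue class modulo $4$. The probability in (i) is thus at most $26^n2^{n+1}\delta_0^{n/256}\le2^{-n}$.

Let the cost of a path be the number of its steps with both endpoints outside $B$. Let $T(y,z)$ be the least cost from $y$ to $z$, which is attained by a self-avoiding path. Define

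$$H_i(z)=\inf_y\big(\lfloor y_i/2\rfloor+T(y,z)\big).$$

A self-avoiding path of $n$ steps between $z$ and $y$ has $\lfloor z_i/2\rfloor-\lfloor y_i/2\rfloor\le\lceil n/2\rceil$. If it is not cheap, it costs at least $\lceil n/2\rceil$. The event in (1) therefore requires a cheap path of at least $t$ steps from $z$, and (i) gives (1). In particular, $H_i$ is almost surely finite. The other claims follow by taking $y=z$ and from $|H_i(z)-H_i(z')|\le T(z,z')$. ∎

Given a defect set $B$ and marks $\xi:\mathbb Z^3\to\{0,1\}$, call a site a *wall* if all 27 sites within distance one of it have mark $1$ and lie outside $B$.

**Proposition 6.** *Let sites belong to $B$ independently, with probabilities at most $\delta_0/27$. For every $k\ge1$ and $q\in(0,1)$, there are marks $\xi$ and a constant $c>0$ with these properties.*

*(i) Given $B$, any $k$ marks are independent Bernoulli$(q)$ variables.*

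*(ii) Almost surely, for all large $N$, every path in $[-2N,2N]^3$ of diameter at least $N$ contains at least $cN$ distinct walls.*

*Proof.* We raise the order of independence from $r$ to $2r+1$ repeatedly. An amplification of this kind, implemented differently, is used in [6].

For even $K\ge4$ and a *label* $w\in\mathbb Z^3$, consider the *core* $Kw+[0,K)^3$ and the *block* $\Lambda_w=Kw+[-K,2K)^3$. Every site lies in one core and in 27 blocks. A *crossing* of $\Lambda_w$ is a path that starts in the core and stops on first reaching distance $K/2$ from its start. Its sites and their neighbours lie in $\Lambda_w$.

Call the block *$(r,q)$-sealable* if there is a law for its marks under which any $r$ of them are independent Bernoulli$(q)$ and, with probability one, every crossing contains a wall. This property depends only on $B\cap\Lambda_w$. We prove the following for $r=0,1,3,7,\dots$

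$(S_r)$ For every $q\in(0,1)$, the probability that a block is not $(r,q)$-sealable tends to zero as $K\to\infty$, uniformly in $w$ and in the law of $B$.

For $r=0$, mark every site. The non-walls are then the sites within distance one of $B$, and they satisfy the hypothesis of Lemma 5. By part (i) of that lemma, a crossing without walls exists with probability at most $K^32^{-K/2}$.

*The construction.* Assume $(S_r)$ and fix $q$. Define $q_1$ by $1-(1-q_1)^{27}=q$. Fix $K$ so large that a block fails to be $(r,q_1)$-sealable with probability at most $\delta_0$, and let $B'$ be the set of labels of failing blocks. Blocks whose labels are at distance at least three are disjoint. So Lemma 5 applies to $B'$ and gives heights $H_i$ on the labels.

Condition on $B$. Let $\mu$ be the product Bernoulli$(q_1)$ law on a block, and put $p=\min(q_1,1-q_1)^{27K^3}$. For $w\notin B'$, let $\nu_w$ be a sealing law, chosen as a function of the pattern of $B$ in the block. For $w\in B'$, let $\nu_w=\mu$. Every configuration has $\mu$-probability at least $p$, so

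$$\mu=p\nu_w+(1-p)\nu_w'$$

for a probability law $\nu'_w$. Under both $\nu_w$ and $\nu_w'$, any $r$ marks are independent Bernoulli$(q_1)$.

Give $w$ the colour $g(w)=w\bmod3$, one of 27 colours. For each axis $i$ and colour $g$, take a random set $A_{i,g}\subset\mathbb Z$ that contains any given integer with probability at most $p/3$. These 81 sets are independent of each other and of $B$, and their laws are specified below. Write $A_i=\bigcap_gA_{i,g}$.

Set $\zeta_w=1$ if $H_i(w)\in A_{i,g(w)}$ for some $i$. Otherwise, decide $\zeta_w\in\{0,1\}$ by an independent coin, biased so that $\mathbb P(\zeta_w=1\mid B)=p$. Given $B$, variables $\zeta_w$ of distinct colours are independent. Given all of this, draw independent configurations $\xi^w$ on the blocks, from $\nu_w$ if $\zeta_w=1$ and from $\nu_w'$ otherwise. Finally, put

$$\xi(z)=\max\{\xi^w(z):z\in\Lambda_w\}.$$

*Independence.* Let $F$ have at most $2r+1$ sites, and call a block *heavy* if it contains more than $r$ of them. If $\Lambda_w$ is not heavy, then $\xi^w$ has the product law on $F\cap\Lambda_w$ whatever the value of $\zeta_w$. Any two heavy blocks share a site, so they have different colours. Their variables $\zeta_w$ are thus independent, and their configurations are independent with law $\mu$. Hence all the $\xi^w(z)$ with $z\in F$ are independent Bernoulli$(q_1)$. It follows that $\xi$ is $(2r+1)$-wise independent Bernoulli$(q)$ given $B$.

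*Walls.* Let $\gamma$ be a path of diameter at least $K$. Suppose $H_i$ takes values $h<h'$ on the labels of the cores it visits. For each $t\in A_i\cap[h,h')$, two consecutive labels have heights $t$ and $t+1$, in some order. The label $w$ of height $t$ lies outside $B'$ by Lemma 5, and $\zeta_w=1$. Following $\gamma$ forwards or backwards from the core of $w$ gives a crossing of $\Lambda_w$. This crossing contains a wall for $\xi^w$, and hence for $\xi$. Since each site lies in 27 blocks,

$$\#\{\text{walls on }\gamma\}\ \ge\ \tfrac1{27}\,\big|A_i\cap[h,h')\big|.\tag{2}$$

*Proof of $(S_{2r+1})$.* Choose 27 distinct primes $\ell_g\ge3/p$, and let $A_{i,g}$ be a uniform residue class modulo $\ell_g$. By the Chinese remainder theorem, $A_i$ is a residue class modulo $\ell=\prod_g\ell_g$.

Consider a block with a much larger parameter $K'$. By (1), with probability tending to one as $K'\to\infty$, we have $|H_i(w)-w_i/2|\le\sqrt{K'}$ for every $i$ and every label whose core meets this block. This event depends only on $B$. When it occurs, some $H_i$ varies along each crossing by at least $K'/(4K)-2\sqrt{K'}-1$, which exceeds $\ell$ for large $K'$. By (2), every crossing contains a wall. The conditional law of $\xi$ given $B$, restricted to the large block, shows that the block is $(2r+1,q)$-sealable. The estimates are uniform, so the induction is complete.

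*Conclusion.* Run the construction with $2r+1\ge k$, now letting each $A_{i,g}$ contain the integers independently with probability $p/3$. Then (i) holds. By (1) and the Borel–Cantelli lemma, $H_i(w)=w_i/2+o(N)$ uniformly on $[-2N,2N]^3$. Along a path as in (ii), some $H_i$ therefore spans an interval in $[-2N,2N]$ of length at least $N/(3K)$. By the strong law of large numbers, for large $N$ every such interval contains at least $(p/3)^{27}N/(4K)$ points of $A_i$. Now (2) gives (ii). ∎

Functional symmetry concerns the effect of these arrangements on transport. We need two elementary estimates. For admissible $u$ and $v$, integration by parts gives $\int v_1=\int v\cdot\nabla u$. Hence

$$\Big(\int_Qv_1\Big)^2\le|Q|\,D_N\int_Q|v|^2.\tag{3}$$

Next, suppose $n$ disjoint self-avoiding face paths of pores join the two faces of $Q$ normal to $x_1$, using $V$ voxels in total. Send unit flux along each path, assembling a smooth divergence-free field from finitely many standard straight and bent pieces. Then $\int v_1=2Nn$ and $\int(|v|^2+|\nabla v|^2)\le CV$. With (3), this gives

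$$\min(D_N,\kappa_N)\ge\frac{c\,n^2}{NV},\tag{4}$$

where $c>0$ is absolute.

*Proof of Theorem 1.* Take $s$ odd and large enough for Lemma 3 with $\delta=\delta_0/27$. Put

$$f_1=-x_1+x_2+x_3,\qquad f_2=x_1-x_2+x_3,\qquad f_3=x_1+x_2-x_3.$$

Let $\Sigma^0$ consist of the $x\in\Delta$ for which some $f_j(x)$ is $0$, $1$ or $2$ modulo $s$. Let $\Sigma^1$ consist of the $x\in\Delta$ for which the three numbers $|x_i-(s-1)/2|$ differ pairwise by at most one. Both sets are thin. The set $\Sigma^1$ contains the eight corners of $\Delta$. It is connected by face paths, because repeatedly decreasing a largest of the three numbers leads to the centre without leaving it.

*The twins.* Fix $a\in\{0,1\}$ and condition on $\pi$. Let $R_z$ be the row sums of $X$ in $\Delta_z$, and let $R=(R_z)$. Put $z$ in $B$ if no configuration with row sums $R_z$ equals $a$ on $sz+\Sigma^a$. By Lemma 3, $B$ satisfies the hypothesis of Proposition 6.

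For $z\notin B$, let $\omega_z$ be the lexicographically first such configuration. Let $\lambda_z$ be the law of $X$ on $\Delta_z$ given $\pi$ and $R_z$. It gives $\omega_z$ probability at least $\eta^{s^3}$. With $q=\min(\eta^{s^3},\varepsilon/2)$, we can therefore write

$$\lambda_z=q\,\delta_{\omega_z}+(1-q)\lambda_z'$$

for a probability law $\lambda'_z$. Take marks $\xi$ from Proposition 6 with this $q$ and $k=8m$, using only $B$ and fresh randomness. Given $\pi$, $R$ and $\xi$, fill the cells of $Y^a$ independently:

- if $z\in B$, draw from $\lambda_z$;
- if $z\notin B$ and $\xi(z)=1$, use $\omega_z$;
- if $z\notin B$ and $\xi(z)=0$, draw from $\lambda'_z$.

The row sums of $Y^a$ are $R$. Given $\pi$ and $R$, any $8m$ cells are independent with laws $\lambda_z$, exactly as in $X$. By Observation 4, $Y^a$ is an $m$-twin. Repeating the filling with fully independent marks and the same draws produces a copy of $X$. A cell differs between the two fillings with probability at most $2q\le\varepsilon$.

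*Stationarity and ergodicity.* The scale $K$ in the last step of Proposition 6 does not depend on $\pi$. A translation by $6Ks\,e$, with $e\in\mathbb Z^3$, preserves the colours and shifts $H_i$ by $3e_i$. The construction thus commutes with $\Gamma=6Ks\,\mathbb Z^3$, provided $A_{i,g}$ is also shifted by $3e_i$. All randomness other than $\pi$ consists of these Bernoulli sets and of independent variables attached to voxels, cells and labels. It forms a weakly mixing $\Gamma$-system.

Replace the law of $\pi$ by one of its $\Gamma$-ergodic components. The product with a weakly mixing system is ergodic, so $Y^a$ is $\Gamma$-ergodic. Then translate everything by a uniform vector modulo $\Gamma$. This restores the law of $\pi$ and makes $Y^a$ stationary and ergodic. The twin property and the coupling survive, since they hold for every $\pi$ and every position of the grid. The bounded translation does not affect the arguments below.

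*Proof of (a).* A step changes $f_j$ by at most three, so it cannot jump over three consecutive residues. Along a path avoiding the periodic extension of $\Sigma^0$, each $f_j$ therefore varies by less than $s$. So does each coordinate, since it is the mean of two of the $f_j$. The pattern $\Sigma^0$ is solid in all 27 cells around a wall. Hence a pore path starting in a wall cell cannot reach distance $s$.

By Proposition 6(ii), an infinite pore path would meet a wall cell, and so would a pore path joining opposite faces of $Q$ for large $N$. Neither can exist. Thus all clusters are finite, and for large $N$ no admissible $v$ carries net flux, so $\kappa_N=0$.

To bound $D_N$, take $u=x_1$ on the clusters touching $\partial Q$ and $u$ constant on each of the others. By stationarity and the finiteness of clusters, the expected volume fraction of the former tends to zero. Hence $D=0$.

*Proof of (b).* Put $n=\lfloor3N/(4s)\rfloor$. In each layer of cells $z_3=j$ with $|j|\le n$, consider the rectangle $[-2n,2n]\times[-n,n]$. For large $N$, every path from its top to its bottom contains at least $cn$ walls. Suppose we delete a set of walls that meets all left-to-right face paths of walls. By planar duality, there is then a top-to-bottom path whose only walls are deleted ones. So at least $cn$ walls were deleted. By Menger's theorem, the rectangle has at least $cn$ disjoint left-to-right face paths of walls.

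In each wall cell, $\Sigma^1$ consists of pores, and its copies in face-adjacent cells meet at corner voxels that share a face. We obtain at least $c'N^2$ disjoint face paths of pores across $Q$. Since $V\le8N^3$, inequality (4) bounds $D_N$ and $\kappa_N$ below by a positive constant for all large $N$. Fatou's lemma gives $D>0$. Both arguments apply equally to the other axes. ∎

*Proof of Corollary 2.* Theorem 1 gives $D_m^-=0<D_m^+$. Clearly $D_m^+$ is nonincreasing, and it is at least $D(X)$ because $X$ is its own twin. If $m\ge(2N)^3$, single-voxel boxes show that every $m$-twin has the same law in $Q$ as $X$. Hence $D_m^+\le\mathbb ED_N(X)$, and we let $N\to\infty$. ∎

One descriptor in [2] remains. Succolarity floods a sample from one face and averages the flooded fraction with weights proportional to depth [12]. It is not a box statistic, and Theorem 1 need not preserve it. An explicit pair of media shows that adding it still leaves transport undetermined. In this pair, the symmetry-breaking can be checked by hand. The parity pattern is that of Naor and Shamir's visual secret sharing [13].

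**Proposition 7.** *For every integer $L\ge20$, there are two media $X_+$ and $X_-$ of period $18\times(2L+2)\times8$, shifted uniformly, that are 1-twins and have face-connected pore spaces. Their large-sample succolarities agree in all six directions. Nevertheless, with absolute constants $c,C>0$ and for all large $N$,*

$$D_N(X_+),\ \kappa_N(X_+)\ge c/L,\qquad D_N(X_-),\ \kappa_N(X_-)\le C/L^2.$$

*Proof.* Write $x_1=3n+r$ with $r\in\{0,1,2\}$, and let $i=n\bmod3$. Represent $x_2$ in $\{-L,\dots,L+1\}$. In each *sheet* $x_3=2j$, the pores are:

- *galleries*, where $r=0$ and $|x_2|\le L$;
- *apertures*, where $r=1$ and $x_2=2i$;
- *shutters of type $i$*, where $r=2$, with $x_2=2i$ if $b_i(j)=1$ (open) and $x_2=2i+2$ if $b_i(j)=0$ (closed);
- *slots*, where $r\in\{1,2\}$ and $x_2=(-1)^nL$.

Add the *links* $x_1\equiv0\pmod{18}$, $x_2=L+1$, for all $x_3$. Everything else is solid. The bits are:

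| $j\bmod4$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $b_0$ in both media | 1 | 1 | 0 | 0 |
| $b_1$ in both media | 1 | 0 | 0 | 1 |
| $b_2$ in $X_+$ | 1 | 0 | 1 | 0 |
| $b_2$ in $X_-$ | 0 | 1 | 0 | 1 |

Each face of a box $W$ normal to $x_2$ separates the two positions of a shutter for at most one type. So there is a type $i$, depending only on the $x_2$-range of $W$, whose shutters can be reversed without changing the count in $W$.

The medium $X_-$ differs from $X_+$ only in type 2. It differs from the reflection of $X_+$ under $x_3\mapsto6-x_3$ only in type 0, and from the reflection under $x_3\mapsto2-x_3$ only in type 1. Thus $M_{X_-}(W)$ equals the count of $X_+$ in $W$ or in a fixed reflection of $W$. Reflections permute the $x_3$-positions of $W$ modulo the period, so the media are 1-twins.

Apertures and shutters adjoin galleries, slots join consecutive galleries, and links join the sheets and the periods in $x_2$. Both pore spaces are therefore face-connected. By periodicity, flooding from any face reaches every pore outside a boundary layer of bounded thickness. Each succolarity thus tends to the common porosity.

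In $X_+$, every shutter in the sheets $j\equiv0\pmod4$ is open. This gives at least $cN^2/L$ disjoint face paths across $Q$, each of length at most $CN$. Now (4) gives the lower bounds.

In $X_-$, each sheet has a closed shutter among any three consecutive ones. Remove from every gallery the two stretches $8\le|x_2|\le L-2$. Each remaining cluster has $x_1$-extent bounded independently of $L$. This holds in the middle because of the closed shutters, and at the ends because the slots alternate sides. On each such cluster, let $u$ be the least value of $x_1$ in it, and interpolate linearly along the stretches. Then $|\nabla u|\le C/L$ in the pores, and $u-x_1$ extends to a periodic Lipschitz function. Cutting it off near $\partial Q$ gives $D_N\le C/L^2+o(1)$.

Finally, every pore voxel of $Q$ shares a face with a solid voxel of $Q$. Poincaré's inequality gives $\int|v|^2\le C\int|\nabla v|^2$, and (3) yields $\kappa_N\le CD_N$. ∎

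These results concern what can be deduced from the descriptors, and they do not say that natural soils resemble the constructed ones. The walls in Theorem 1 are extremely far apart, so empirical correlations such as those in [3] can remain useful within a family of similar soils. Descriptors that follow paths explicitly, such as geodesic tortuosity, are not covered.

For the exchange of $\mathrm{CO_2}$, $\mathrm{N_2O}$ and $\mathrm{CH_4}$, the conclusion is one-sided. Box statistics of sufficiently high order bound the gas diffusivity of a noisy soil from above as accurately as we wish. No finite order guarantees that any gas crosses it. A positive lower bound requires further information on connectivity, or an assumption about how the soil was formed.
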